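\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\Q}{\mathcal Q}

\title{Sets without tangents and the stability of Segre's theorem via good point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A set without tangents in $\PG(2,q)$ is a nonempty point set that no line meets in exactly one point. For odd $q$, the smallest size of such a set has been known since 1991 to lie between $q+\frac14\sqrt{2q}+2$ and $2q$. We prove the lower bound $6q/5+3$ for all odd $q\geq5$, so the excess over $q$ is linear in $q$. For even $q$, we prove that every such set with at most $3q/2+2$ points is of even type. Both results come from good point sets, which are defined by a condition on the gradient of a vanishing polynomial. The same method gives a stability version of Segre's theorem: a set of about $q$ points with $t$ tangents differs from a conic in $O(t/q)$ points, provided that $t\leq cq^2$ for $q$ an odd prime, or $t\leq cq^{3/2}$ for general odd $q$, where $c>0$ is absolute. We deduce a structure theorem for small Kakeya sets in $\F_p^2$ and, for all odd $q\geq2\cdot10^5$, the conjecture of Balister, Bollob\'as, F\"uredi and Thompson on odd secants.
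\end{abstract}

\section{Introduction}
The study of small sets without tangents goes back to Blokhuis, Seress and Wilbrink \cite{BSW}. In coding theory these sets are the stopping sets of the parity-check matrix given by the lines of a projective plane, and they govern iterative decoding on the erasure channel \cite{KV}. The support of any nonzero word in the dual code of the plane is an example. A set without tangents need not support a codeword, however, and the arguments that bound the minimum weight \cite{BI} do not apply to it.

We fix a power $q$ of a prime $p$. A line of $\PG(2,q)$ is a \emph{tangent} of a point set $S$ if it contains exactly one point of $S$. Let $u_q$ be the least size of a nonempty set without tangents. Counting along the lines through one point gives $u_q\geq q+2$, and the symmetric difference of two lines gives $u_q\leq2q$. For odd $q$, it was shown in \cite{BSW} that
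\[
u_q\geq q+\tfrac14\sqrt{2q}+2 .
\]
To our knowledge this bound has not been improved (see also \cite{VdV}), so the order of magnitude of $u_q-q$ has remained open. For even $q$, hyperovals give $u_q=q+2$, and the corresponding question concerns sets that are not of \emph{even type}, that is, sets meeting some line in an odd number of points. Blokhuis, Sz\H onyi and Weiner \cite{BSzW} proved that such a set without tangents has at least $q+1+\sqrt{q/6}$ points.

Sets with few tangents have a longer history. For odd $q$, Segre proved that an arc (a set with no three points collinear) of size $q+1$ is a conic \cite{Segre55}, and that an arc with more than $q-\sqrt q/4+7/4$ points lies on a conic \cite{Segre67}. For $q=p$, Voloch \cite{Voloch} lowered the threshold to about $44p/45$; see \cite{BL} for later work. Much less is known once collinear triples are allowed. Blokhuis and Mazzocca \cite{BM} showed that the smallest Kakeya sets in $\F_q^2$, $q$ odd, come from conics. Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT} conjectured that, for odd $q$, any $q+2$ points have at least $2q-2$ odd secants, and Ball and Csajb\'ok \cite{BC} proved this up to an additive constant.

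Our starting point is an idea of Zheng \cite{Zheng}. He characterized the supports of BCH codewords of designed weight by a condition on the derivative of the vanishing polynomial at its own roots, and called the resulting sets good zero-sets. We use a two-dimensional version of this condition, in which the derivative is squared. Let $K$ be an algebraic closure of $\F_q$. A \emph{form} is a homogeneous polynomial over $K$ in $x=(x_1,x_2,x_3)$. Represent each point of $\PG(2,q)$ by a fixed vector $a\in\F_q^3$, and put
\[
\ell_a=a\cdot x,\qquad y=(y_1,y_2,y_3)=(x_1,x_2,x_3)\times(x_1^q,x_2^q,x_3^q).
\]

\begin{definition}\label{def}
Let $S$ be a nonempty point set of $\PG(2,q)$, with vanishing polynomial $P_S=\prod_{a\in S}\ell_a$. We call $S$ \emph{good of type $(\alpha,\beta)$} if there are coprime nonzero forms $A$ and $B$, of degrees $\alpha$ and $\beta$, such that
\[
B\,\frac{\partial P_S}{\partial x_i}\,\frac{\partial P_S}{\partial x_j}\equiv A\,y_iy_j \pmod{P_S}
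\qquad\text{for all }1\leq i,j\leq3 .
\]
We call $A$ the \emph{numerator} and $B$ the \emph{denominator}.
\end{definition}

We show that $S$ has no tangents exactly when it is good with constant denominator, and that a set with few tangents has a large good subset whose denominator has small degree. B\'ezout's theorem, applied to the components of $A$ and $B$, then yields three results.
\begin{itemize}
\item For odd $q\geq5$ we have $u_q\geq6q/5+3$ (Theorem~\ref{odd}). Hence $u_q-q=\Theta(q)$. We do not determine $u_q$ exactly.
\item For even $q$, a set without tangents that is not of even type has at least $3q/2+3$ points (Theorem~\ref{even}).
\item For odd $q$, a set of about $q$ points with few tangents is close to a conic (Theorem~\ref{stable}). Up to the constants, this extends the theorems of Segre and Voloch from arcs to arbitrary point sets. It implies the conjecture of \cite{BBFT} for $q\geq2\cdot10^5$ (Theorem~\ref{secants}).
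\end{itemize}

Several ingredients are classical. Lemma~\ref{gradient}(ii) is a form of Segre's lemma of tangents, which was applied to sets other than arcs in \cite{BSW,BM,BC}. For an arc, our denominator is Segre's envelope of tangents \cite{Segre67}, and counting rational points on its components follows \cite{Segre67,Voloch}. The new ingredient is the numerator. For a set without tangents it is singular at every line containing three or more points of the set, and this produces the linear bound.

Section II fixes notation and recalls facts about plane curves. Section III relates tangents to good point sets, and Section IV studies their numerators and denominators. The main results are proved in Section V and summarized in Section VI. The lemmas are proved in the appendix.

\section{Preliminaries}
Let $\PP^2$ be the projective plane over $K$ with coordinates $x$. Its points over $\F_q$ are called \emph{rational}. We identify a rational point $z$ with the line $\{a:a\cdot z=0\}$ of $\PG(2,q)$. A point $a$ of $\PG(2,q)$ then corresponds to the line $L_a\subset\PP^2$ with equation $\ell_a=0$. Given $S$, put
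\[
k_z=|\{a\in S:z\in L_a\}|\qquad(z\in\PP^2).
\]
If $k_z\geq2$, then $z$ is rational. The tangents of $S$ are the rational points with $k_z=1$. Let $t_k$ be the number of rational points with $k_z=k$. Since $\sum kt_k=|S|(q+1)$ and $\sum k(k-1)t_k=|S|(|S|-1)$, we have
\begin{equation}\label{count}
t_1+|S|\,(|S|-q-2)=\sum_{k\geq3}k(k-2)t_k .
\end{equation}

The vector $y$ vanishes exactly at the rational points. A change of coordinates in $\mathrm{SL}_3(\F_q)$ acts on $y$ and on gradients by the same matrix. We may therefore move any rational point to the origin of the chart $x=(u,v,1)$, where
\begin{equation}\label{chart}
y_1=v-v^q,\qquad y_2=u^q-u .
\end{equation}

For forms $F$ and $G$, let $m_z(F)$ be the multiplicity of $F$ at $z$, and let $I_z(F,G)$ be their intersection multiplicity. We use B\'ezout's theorem and the following facts \cite{Fulton}.
\begin{itemize}
\item $I_z(F,GH)=I_z(F,G)+I_z(F,H)$, and $I_z(F,G)\leq I_z(F,H)$ whenever $H$ lies in the ideal $(F,G)$.
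\item $I_z(F,G)\geq m_z(F)m_z(G)$, with equality if the tangent cones at $z$ have no common line.
\item In particular, a line $\ell$ through $z$ satisfies $I_z(F,\ell)\geq m_z(F)$. We say that $\ell$ \emph{touches} $F$ at $z$ if the inequality is strict. At most $m_z(F)$ lines do so.
\end{itemize}
A \emph{conic} always means a nonsingular conic. We also need two known bounds for rational points.

\begin{lemma}\label{points}
Let $C$ be an absolutely irreducible plane curve of degree $\delta\geq3$ defined over $\F_q$, with $M$ rational points.
\begin{enumerate}[label=(\roman*)]
\item $M\leq q+1+(\delta-1)(\delta-2)\sqrt q$.
\item If $q$ is prime and $2\delta<q$, then $M\leq\frac25\delta q+2\delta(\delta-2)$.
\end{enumerate}
\end{lemma}

\section{Good point sets}
By a form on $L_a$ we mean a homogeneous polynomial function on the two-dimensional subspace $a\cdot x=0$ of $K^3$. The next lemma computes the gradient of $P_S$ along $L_a$, and the one after it glues forms given on several lines.

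\begin{lemma}\label{gradient}
Let $S$ be a point set and let $a\in S$. There is a quotient $g_a$ of nonzero forms on $L_a$, of degree $|S|-q-2$, such that $\nabla P_S=g_a\,y$ on $L_a$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The order of $g_a$ at a rational point $z\in L_a$ is $k_z-2$, and $g_a$ has no other zeros or poles.
\item If $k_z=2$ and $z=L_a\cap L_b$ with $b\in S$, then $g_a(z)=-g_b(z)$, both sides being evaluated at the same vector.
\item If $a\in S'\subseteq S$, then the corresponding quotient for $S'$ is $g_a/P_{S\setminus S'}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{glue}
Let $L_1,\ldots,L_N$ be distinct lines of $\PP^2$, and let $f_i$ be a form of degree $n$ on $L_i$, possibly zero. Suppose that at each point on exactly two of the lines the two forms agree, and that at each point on exactly $k\geq3$ of the lines all $k$ forms vanish to order at least $k-1$. Then some form of degree $n$ restricts to $f_i$ on $L_i$ for every $i$.
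\end{lemma}

Since $P_S$ is squarefree, the congruences in Definition~\ref{def} are equivalent to
\begin{equation}\label{good}
A=B\,g_a^2\quad\text{on }L_a,\qquad\text{for all }a\in S .
\end{equation}
As $A$ and $B$ are coprime, neither is divisible by $\ell_a$ for $a\in S$. Comparing degrees in \eqref{good} gives
\begin{equation}\label{degree}
\alpha-\beta=2(|S|-q-2).
\end{equation}
Comparing orders at a point $z\in L_a$ gives
\begin{equation}\label{order}
I_z(A,\ell_a)-I_z(B,\ell_a)=
\begin{cases}
2k_z-4&\text{if $z$ is rational},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{criterion}
A nonempty point set $S$ has no tangents if and only if it is good of type $(\alpha,0)$ for some $\alpha$. In that case $\alpha=2(|S|-q-2)$.
\end{theorem}
\begin{proof}
\textit{Sufficiency.} If $B$ is constant, then \eqref{order} gives $k_z\geq2$ at every rational point of every $L_a$ with $a\in S$.

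\textit{Necessity.} If $S$ has no tangents, then each $g_a$ is a form by Lemma~\ref{gradient}(i). The forms $g_a^2$ agree where $k_z=2$, by Lemma~\ref{gradient}(ii). Where $k_z\geq3$, they vanish to order $2k_z-4\geq k_z-1$. Lemma~\ref{glue} gives a form $A$ satisfying \eqref{good} with $B=1$. Its degree is given by \eqref{degree}.
\end{proof}

\begin{theorem}\label{subset}
Let $S$ be a point set with $t$ tangents. Put $d=|S|-q-2$ and $\tau=\lfloor\sqrt{2t}\rfloor$, and suppose that $|S|>\tau$. Then $S$ has a good subset $S'$ with $|S\setminus S'|\leq\tau$, whose type satisfies
\[
\alpha\leq2d+2\tau\quad\text{and}\quad\beta\leq4\tau .
\]
\end{theorem}
\begin{proof}
The forms of degree $\tau$ make up a space of dimension $\binom{\tau+2}{2}>t$. Hence some nonzero form $T$ of degree $\tau$ vanishes at all tangents. Let $S'=\{a\in S:\ell_a\nmid T\}$. Then $|S\setminus S'|\leq\tau$, so $S'$ is nonempty.

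The poles of $g_a$ are simple and lie at tangents. Thus $Tg_a$ is a form of degree $d+\tau$ on $L_a$, and it is nonzero for $a\in S'$. As in the previous proof, the forms $(Tg_a)^2$, $a\in S$, satisfy the hypotheses of Lemma~\ref{glue}. Let $\Gamma$ be a form of degree $2d+2\tau$ extending them.

For $a\in S'$, let $h_a$ be the quotient that Lemma~\ref{gradient} attaches to $S'$. Part (iii) of that lemma gives
\[
\Gamma=(T\,P_{S\setminus S'})^2\,h_a^2\quad\text{on }L_a ,
\]
and neither side vanishes identically. Writing $\Gamma/(TP_{S\setminus S'})^2=A/B$ in lowest terms gives \eqref{good} for $S'$, with the stated bounds on the degrees.
\end{proof}

\section{The structure of good point sets}
In this section $S$ is a good set of type $(\alpha,\beta)$ with numerator $A$ and denominator $B$. We write $N=|S|$ and $P=P_S$. All factorizations are over $K$.

\subsection{Components of the denominator}
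\begin{theorem}\label{denominator}
Let $C$ be an irreducible factor of $B$ of degree $\delta$, and let
\[
Z_C=\{z\in\PP^2: C(z)=P(z)=0,\ A(z)\neq0\}.
\]
Then every $z\in Z_C$ is a tangent of $S$ and satisfies $I_z(C,P)\leq I_z(B,P)=2$. Moreover,
\[
\sum_{z\in Z_C}I_z(C,P)\geq\delta(N-3\alpha).
\]
\end{theorem}
\begin{proof}
Let $z\in Z_C$ lie on $L_a$, where $a\in S$. The left side of \eqref{order} is negative. Hence $z$ is rational, $k_z=1$, and $I_z(B,P)=I_z(B,\ell_a)=2$.

Now let $z$ be a common zero of $C$ and $A$. There is a $K$-linear combination $w$ of $y_1,y_2,y_3$ with $I_z(C,w)\leq m_z(C)$. Indeed, if $z$ is not rational, we take $w(z)\neq0$. If $z$ is rational, \eqref{chart} lets us take $w$ smooth at $z$, with tangent line outside the tangent cone of $C$.

By Definition~\ref{def}, the form $Aw^2$ lies in $(B,P)\subseteq(C,P)$. Therefore
\[
I_z(C,P)\leq I_z(C,A)+2m_z(C)\leq3I_z(C,A).
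\]
Since $C$ divides neither $A$ nor $P$, B\'ezout's theorem shows that these points contribute at most $3\alpha\delta$ to $\sum_zI_z(C,P)=N\delta$. The rest of the sum comes from $Z_C$.
\end{proof}

\subsection{Components of the numerator}
\begin{theorem}\label{numerator}
Let $q$ be odd. Suppose that $B=T^2$, where $T$ is a constant or a product of linear forms. Then
\[
N\leq\max\{2\alpha+2,\ 3\alpha+\beta-3\}.
\]
\end{theorem}
\begin{proof}
\textit{Case 1: $A=G^2$ for a form $G$.} By \eqref{good}, there are signs $\varepsilon_a\in\{1,-1\}$ with $G=\varepsilon_aTg_a$ on $L_a$. Choose $a\in S$ so that at most $N/2$ points of $S$ have the sign $-\varepsilon_a$.

At least $q+1-(\alpha+\beta)/2$ rational points $z\in L_a$ satisfy $G(z)T(z)\neq0$. By \eqref{order}, each of them has $k_z=2$, so it lies on exactly one further line $L_b$ with $b\in S$. Lemma~\ref{gradient}(ii) gives $\varepsilon_b=-\varepsilon_a$, and distinct points $z$ give distinct points $b$. Using \eqref{degree}, we obtain
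\[
N\geq2q+2-\alpha-\beta=2N-2-2\alpha .
\]
Thus $N\leq2\alpha+2$.

\textit{Case 2: $A$ is not a square.} Among the irreducible factors that occur in $A$ with odd exponent, choose one, $C$, whose exponent $\mu$ is smallest. We claim that every point $z$ of $C$ satisfies
\begin{equation}\label{local}
I_z(C,P)\leq m_z(C)\bigl(3(m_z(A)-\mu)+m_z(B)\bigr).
\end{equation}

Write $k=k_z$, $m=m_z(A)$, $n=m_z(C)$ and $j=m_z(B)$. Then $m\geq\mu$, $n\geq1$, and $j$ is even. Since $B$ is a product of linear forms coprime to $P$, we have $I_z(B,\ell_a)=j$ for each of the $k$ lines $L_a$, $a\in S$, through $z$. If $k=0$, then \eqref{local} is trivial. If $k=1$, then \eqref{order} gives $I_z(C,P)\leq I_z(A,\ell_a)\leq j$, and \eqref{local} follows.

Suppose that $k\geq2$. By \eqref{order}, each of the $k$ lines satisfies
\begin{equation}\label{contact}
I_z(A,\ell_a)=j+2k-4 .
\end{equation}
We draw three consequences.

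First, $m\geq2\mu$. Write $A=G^2A_0$ with $A_0$ squarefree, so that $C\mid A_0$. By \eqref{contact}, $I_z(A_0,\ell_a)$ is even for two distinct lines through $z$. This is impossible at a smooth point of $A_0$, so $m_z(A_0)\geq2$. The choice of $\mu$ implies that $A_0^\mu\mid A$, and hence $m\geq2\mu$.

Second, $k\leq m+1$. If $k>m$, then one of the $k$ lines does not touch $A$ at $z$, and \eqref{contact} gives $m\geq2k-4$. As $m\geq2$, this yields $k\leq m/2+2\leq m+1$.

Third, the quantity $I_z(F,\ell_a)-m_z(F)$ is nonnegative and additive over the factors of $F$. Hence
\[
\mu\bigl(I_z(C,\ell_a)-n\bigr)\leq I_z(A,\ell_a)-m=j+2k-4-m\leq j+m-2 .
\]
At most $n$ lines touch $C$ at $z$. Summing over the $k$ lines therefore gives
\[
I_z(C,P)\leq kn+\frac{n(j+m-2)}{\mu}\leq n\Bigl(m+1+\frac{m-2}{\mu}+j\Bigr).
\]
The difference $3(m-\mu)-\bigl(m+1+(m-2)/\mu\bigr)$ increases with $m$. At $m=2\mu$ it equals $(\mu-1)(\mu-2)/\mu$, which is nonnegative. This proves \eqref{local}.

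Since $C$ is irreducible, it is not a $p$-th power, so it has a nonzero partial derivative $C'$. The form $W=(A/C^\mu)(C')^\mu$ has degree $\alpha-\mu$, is not divisible by $C$, and satisfies $m_z(W)\geq m_z(A)-\mu$. Thus \eqref{local} implies
\[
I_z(C,P)\leq3I_z(C,W)+I_z(C,B).
\]
Summing over $z$ and dividing by $\deg C$, we get $N\leq3(\alpha-\mu)+\beta\leq3\alpha+\beta-3$.
\end{proof}

\section{Point sets with few tangents}

\subsection{Sets without tangents in planes of odd order}
\begin{theorem}\label{odd}
For every odd $q$ we have $u_q\geq\min\{4q/3+2,\ 6q/5+3\}$. In particular,
\[
u_q\geq\frac{6q}{5}+3\qquad\text{for all odd }q\geq5 .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{criterion}, a set of $N\geq1$ points without tangents is good of type $(2(N-q-2),0)$. Theorem~\ref{numerator} gives
\[
N\leq4(N-q-2)+2\quad\text{or}\quad N\leq6(N-q-2)-3 .
\]
These inequalities say that $N\geq4q/3+2$ or $N\geq6q/5+3$. The first implies the second for $q\geq9$. It also does so for $q=5$ and $q=7$, because $N$ is an integer.
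\end{proof}

For $q=7$ the theorem gives the exact value $u_7=12$ found in \cite{BSW}. The dual codewords constructed in \cite{KMM} show that $u_q\leq3(q+1)/2$ when $q$ is a power of $3$. So no bound valid for all odd $q$ can have leading coefficient greater than $3/2$.

\subsection{Sets without tangents in planes of even order}
\begin{theorem}\label{even}
Let $q$ be even, and let $S$ be a set without tangents with $|S|\leq3q/2+2$. Then $S$ is of even type.
\end{theorem}
\begin{proof}
By Theorem~\ref{criterion}, there is a form $A$ of degree $2(|S|-q-2)\leq q$ with $A=g_a^2$ on $L_a$ for all $a\in S$.

Let $z$ be a rational point of $L_a$, where $a\in S$. It lies on a second line $L_b$ with $b\in S$. The restrictions of $A$ to the subspaces $a\cdot x=0$ and $b\cdot x=0$ are squares, so their differentials vanish. These two subspaces span $K^3$, and hence $\nabla A(z)=0$.

Each partial derivative of $A$ thus has $q+1$ zeros on $L_a$ and degree less than $q$. It is therefore divisible by $\ell_a$ for every $a\in S$. As $|S|\geq q+2$, it is zero. It follows that $A=G^2$ for a form $G$, and $G=g_a$ on $L_a$.

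The entries of $\nabla P_S-Gy$ have degree $|S|-1$ and are divisible by $P_S$, so $\nabla P_S=Gy$. Taking scalar products with $x$ and with $(x_1^q,x_2^q,x_3^q)$ gives
\[
|S|\equiv0\pmod2\quad\text{and}\quad\sum_{a\in S}\ell_a^{q-1}=0 .
\]
Evaluating the sum at a nonzero vector $z\in\F_q^3$ shows that $|S|-k_z$ is even. Hence $k_z$ is even for every rational point $z$.
\end{proof}

In coding terms, every stopping set of size at most $3q/2+2$ is the support of a binary codeword. The order of the excess over $q$ is again correct. Take the symmetric difference of two lines, and add two points that lie on a third line through their intersection and differ from that intersection. The resulting $2q+2$ points have no tangents and are not of even type.

\subsection{Stability of Segre's theorem}
\begin{theorem}\label{stable}
Let $q$ be odd, and let $S$ be a point set of $\PG(2,q)$ with $t$ tangents. Suppose that
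\[
q/2\leq|S|\leq1.01\,q\quad\text{and}\quad t\leq10^{-5}q^2 .
\]
If $q$ is not prime, suppose also that $t\leq q^{3/2}/20$. Then there is a conic $\Q$ with
\[
|S\,\triangle\,\Q|\leq10\,t/q .
\]
\end{theorem}
\begin{proof}
Theorem~\ref{odd} gives $t\geq1$, and so $q>300$. In the notation of Theorem~\ref{subset}, we have $d<0.01q$ and $\tau<0.005q$. Let $S'$ be the good subset provided by that theorem, with numerator $A$, denominator $B$ and type $(\alpha,\beta)$. Put $P=P_{S'}$. Then
\begin{equation}\label{margin}
|S'|-3\alpha\geq q+2-5d-7\tau>0.91q\quad\text{and}\quad\beta<0.02q .
\end{equation}
We apply Theorems~\ref{denominator} and~\ref{numerator} to $S'$.

\textit{Step 1: $B$ has an irreducible factor of degree at least $2$.} Suppose not, and let $C$ be any linear factor of $B$. Each $z\in Z_C$ is a tangent of $S'$, so $I_z(C,P)=1$. Theorem~\ref{denominator} and \eqref{margin} give $|Z_C|>0.91q>\beta$. Hence some $z\in Z_C$ lies on no other component of $B$, and the exponent of $C$ in $B$ equals $I_z(B,P)=2$. Theorem~\ref{numerator} therefore applies and gives $|S'|\leq3\alpha+\beta+2$. This contradicts \eqref{margin}.

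\textit{Step 2: such a factor $C$ is a conic defined over $\F_q$.} Let $\delta=\deg C$, so that $2\leq\delta<0.02q$. By Theorem~\ref{denominator}, the set $Z_C$ consists of rational points and
\begin{equation}\label{many}
|Z_C|>0.455\,q\delta>\delta^2 .
\end{equation}
These points also lie on the Frobenius conjugate of $C$. By B\'ezout's theorem the two curves coincide, so $C$ is defined over $\F_q$.

Suppose that $\delta\geq3$. If $q$ is prime, Lemma~\ref{points}(ii) gives $|Z_C|<0.44\,q\delta$, contrary to \eqref{many}. Now let $q$ be composite. A point of $Z_C$ that is not a tangent of $S$ lies on some $L_b$ with $b\in S\setminus S'$, and there are at most $\tau\delta$ such points. Hence $t>0.45\,q\delta$, which forces $\delta<\sqrt q/9$. Lemma~\ref{points}(i) then gives
\[
|Z_C|\leq q+\delta^2\sqrt q<\Bigl(\frac13+\frac19\Bigr)q\delta ,
\]
again contrary to \eqref{many}. So $\delta=2$.

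\textit{Step 3: $S$ is close to the dual conic.} Since $q$ is odd, the points $a$ for which $L_a$ touches $C$ form a conic $\Q$ of $\PG(2,q)$. The set $Z_C$ has at most $q+1$ points. On it, $I_z(C,P)$ takes the values $1$ and $2$, with sum greater than $1.82q$. So the value $2$ occurs more than $0.82q-1>0.8q$ times. At each such point a line $L_a$ with $a\in S'$ touches $C$, and distinct points give distinct lines. Thus $|S\cap\Q|>0.8q$, and $r=|S\setminus\Q|<0.21q$.

A point of $S\setminus\Q$ lies on at least $(q-1)/2$ lines that miss $\Q$. At most $r-1$ of them contain another point of $S$, so the point lies on more than $q/4$ tangents of $S$. Hence $r\leq4t/q$. Also, each point of $S$ lies on at least $q+2-|S|$ tangents, so $q+1-|S|\leq t/|S|\leq2t/q$. Altogether,
\[
|S\,\triangle\,\Q|=2r+q+1-|S|\leq10\,t/q. \qedhere
\]
\end{proof}

The conclusion has the right order, since a conic with $s$ points removed has $(q+1-s)(s+1)$ tangents. The exponent $3/2$ cannot be increased for square $q$. For large square $q$ there are complete arcs of size $q-\sqrt q+1$ \cite{FHT}. They have $q^{3/2}+1$ tangents and, like any arc not contained in a conic, share at most $(q+3)/2$ points with each conic.

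Over prime fields, Theorem~\ref{stable} allows a quadratic number of collinear triples.

\begin{corollary}\label{triples}
Let $p$ be a prime and let $1/p\leq\varepsilon\leq10^{-6}$. If $S\subseteq\PG(2,p)$ has at least $(1-\varepsilon)p$ points and at most $\varepsilon p^2$ collinear triples, then $|S\,\triangle\,\Q|\leq70\,\varepsilon p$ for some conic $\Q$.
\end{corollary}
\begin{proof}
Put $d=|S|-p-2$, so that $d\geq-3\varepsilon p$. Since $k(k-2)\leq3\binom k3$ for $k\geq3$, identity \eqref{count} gives $t_1+|S|d\leq3\varepsilon p^2$. It follows that $d\leq3\varepsilon p$, that $|S|\leq1.01p$, and that $t_1\leq7\varepsilon p^2$. Now apply Theorem~\ref{stable}.
\end{proof}

\begin{corollary}\label{kakeya}
Let $p>200$ be a prime, and let $\mathcal K\subseteq\F_p^2$ be a union of $p+1$ lines, one in each direction. Suppose that $|\mathcal K|=p(p+1)/2+\eta$ with $\eta\leq10^{-6}p^2$. Then all but at most $30\eta/p$ of these lines are tangent to one conic.
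\end{corollary}
\begin{proof}
Add the line at infinity and dualize, to obtain a set $S$ of $p+2$ points with $\sum_{k\geq1}t_k=|\mathcal K|+p+1$. The identity $1=k-\binom k2+\binom{k-1}2$ gives
\[
\sum_{k\geq1}t_k=\binom{p+2}{2}+\sum_{k\geq3}\binom{k-1}{2}t_k .
\]
So the last sum equals $\eta$. Since $k(k-2)\leq3\binom{k-1}2$ for $k\geq3$, identity \eqref{count} gives $t_1\leq3\eta$. Apply Theorem~\ref{stable} and dualize back.
\end{proof}

\subsection{Odd secants and semiovals}
An \emph{odd secant} of $S$ is a line containing an odd number of its points. A \emph{semioval} is a nonempty set each of whose points lies on exactly one tangent.

\begin{theorem}\label{secants}
Let $q\geq2\cdot10^5$ be odd.
\begin{enumerate}[label=(\roman*)]
\item Every set of $q+2$ points of $\PG(2,q)$ has at least $2q-2$ odd secants. Equality holds exactly when the set consists of a conic and one of its external points.
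\item Every semioval of $\PG(2,q)$ with at most $1.01q$ points is a conic.
\end{enumerate}
\end{theorem}
\begin{proof}
For these $q$ we have $2q\leq\min\{10^{-5}q^2,\,q^{3/2}/20\}$.

(i) Suppose that $|S|=q+2$ and that $S$ has at most $2q-2$ odd secants. Tangents are odd secants, so Theorem~\ref{stable} gives a conic $\Q$ with $j=|S\,\triangle\,\Q|<20$. The number $j$ is odd because $|S|-|\Q|=1$.

A line that is not a tangent of $\Q$ and contains exactly one point of $S\,\triangle\,\Q$ is an odd secant of $S$. Each point of $S\,\triangle\,\Q$ lies on at least $(q+1)-2-(j-1)=q-j$ such lines. If $j\geq3$, this gives more than $2q$ odd secants. Hence $j=1$ and $S=\Q\cup\{a\}$.

The odd secants are now the lines that either are tangents of $\Q$ or pass through $a$, but not both. There are $2q-2$ of them if $a$ is external to $\Q$, and $2q+2$ if $a$ is internal.

(ii) A semioval $S$ has exactly $|S|$ tangents and at least $q+1$ points. Theorem~\ref{stable} gives a conic $\Q$ with $|S\,\triangle\,\Q|<20$. A point of $S\setminus\Q$ would lie on at least $(q-1)/2-20>1$ tangents. So $S\subseteq\Q$, and therefore $S=\Q$.
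\end{proof}

\section{Conclusion}
A condition on the gradient of the vanishing polynomial characterizes sets without tangents, and it persists on a large subset when there are few tangents. From it we obtained:
\begin{itemize}
\item the bound $u_q\geq6q/5+3$ for odd $q\geq5$, which settles the order of $u_q-q$ (Theorem~\ref{odd});
\item the bound $3q/2+3$ for sets without tangents that are not of even type, when $q$ is even (Theorem~\ref{even});
\item stability theorems for conics and for planar Kakeya sets (Theorem~\ref{stable} and Corollaries~\ref{triples} and~\ref{kakeya});
\item the odd secant conjecture of \cite{BBFT}, with its equality case, for odd $q\geq2\cdot10^5$ (Theorem~\ref{secants}).
\end{itemize}
The exact value of $u_q$ remains open, as does the odd secant conjecture for smaller $q$ in general. The lower limit of $u_q/q$ over odd $q$ is now known to lie between $6/5$ and $3/2$.

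\appendix
\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{points}]
Part (i) is the Weil bound for possibly singular plane curves \cite{AP}.

Part (ii) is the estimate used in \cite{Voloch}, and we recall its derivation. Let $X$ be a smooth absolutely irreducible projective curve of genus $g$ over $\F_p$. Suppose that $X$ has a base-point-free linear system over $\F_p$ of dimension $n$ and degree $D<p$. St\"ohr and Voloch \cite[Theorem~2.13 and Corollary~2.7]{SV} proved that
\[
|X(\F_p)|\leq(n-1)(g-1)+D(p+n)/n .
\]
Take for $X$ the normalization of $C$, with the system cut out by quadratic forms. Then $n=5$ and $D=2\delta$. Put $\pi=(\delta-1)(\delta-2)/2$. The curve $C$ has at most $\pi-g$ singular points, so
\[
M\leq4(\pi-1)+\tfrac25\delta(p+5)=\tfrac25\delta p+2\delta(\delta-2). \qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{gradient}]
On $L_a$ we have $\nabla P_S=(P_S/\ell_a)\,a$. There the vector $a$ is orthogonal to both $x$ and $(x_1^q,x_2^q,x_3^q)$. Hence $y=\rho_a\,a$ for a form $\rho_a$ of degree $q+1$ on $L_a$. The zeros of $\rho_a$ are the $q+1$ rational points of $L_a$, so they are all simple. Put
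\[
g_a=\frac{P_S/\ell_a}{\rho_a}.
\]
On $L_a$, the numerator vanishes to order $k_z-1$ at $z$. This gives the degree and (i). Part (iii) holds because $\rho_a$ does not depend on $S$.

For (ii), choose the chart of \eqref{chart} so that $L_a$ is $u=0$ and $L_b$ is $v=0$. Then $P_S=uvU$ for a polynomial $U(u,v)$. Comparing first coordinates in $\nabla P_S=g_ay$, and second coordinates in $\nabla P_S=g_by$, we find
\[
g_a=\frac{U(0,v)}{1-v^{q-1}}\quad\text{and}\quad g_b=-\frac{U(u,0)}{1-u^{q-1}} .
\]
Their values at the origin are opposite.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{glue}]
Let $\ell_i=0$ be an equation of $L_i$. Call the family $(f_i)$ \emph{extendable at $z$} if some quotient of forms, of degree $n$ and regular at $z$, restricts to $f_i$ on every $L_i$ through $z$.

The given family is extendable at every point $z$. To see this, work in an affine chart with origin $z$. There is nothing to prove if at most one line passes through $z$. If two do, say $u=0$ and $v=0$ with functions $f_1(v)$ and $f_2(u)$, take $f_1(v)+f_2(u)-f_1(0)$. If the lines through $z$ are $L_1,\ldots,L_k$ with $k\geq3$, put $R_i=\prod_{j\leq k,\,j\neq i}\ell_j$. On $L_i$ this is a nonzero constant times the $(k-1)$-th power of a coordinate vanishing at $z$. So $f_i/R_i$ is the restriction of a polynomial $H_i$, and $\sum_iH_iR_i$ is an extension.

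We now show, by induction on $N$ and for all integers $n$, that a family extendable at every point comes from a form. Forms of negative degree are understood to be zero. The case $N=1$ is clear.

For $N>1$, choose a form $F$ of degree $n$ that restricts to $f_N$, and put $h_i=(f_i-F)/\ell_N$ on $L_i$ for $i<N$. If $\varphi$ extends $(f_i)$ at $z$, then $(\varphi-F)/\ell_N$ is regular at $z$, because $\varphi-F$ vanishes on $L_N$ when $z\in L_N$. It restricts to $h_i$ on each $L_i$ through $z$ with $i<N$. Hence the $h_i$ are forms of degree $n-1$, and they are extendable at every point. By induction they come from a form $H$. Then $F+\ell_NH$ restricts to $f_i$ on $L_i$ for all $i\leq N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} Y. Aubry and M. Perret, ``A Weil theorem for singular curves,'' in \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}. Berlin: de Gruyter, 1996, pp. 1--7.
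\bibitem{BI} B. Bagchi and S. P. Inamdar, ``Projective geometric codes,'' \emph{J. Combin. Theory Ser. A}, vol. 99, pp. 128--142, 2002.
\bibitem{BBFT} P. Balister, B. Bollob\'as, Z. F\"uredi, and J. Thompson, ``Minimal symmetric differences of lines in projective planes,'' \emph{J. Combin. Des.}, vol. 22, pp. 435--451, 2014.
\bibitem{BC} S. Ball and B. Csajb\'ok, ``On sets of points with few odd secants,'' \emph{Combin. Probab. Comput.}, vol. 29, pp. 31--43, 2020.
\bibitem{BL} S. Ball and M. Lavrauw, ``Planar arcs,'' \emph{J. Combin. Theory Ser. A}, vol. 160, pp. 261--287, 2018.
\bibitem{BM} A. Blokhuis and F. Mazzocca, ``The finite field Kakeya problem,'' in \emph{Building Bridges}, Bolyai Soc. Math. Stud., vol. 19. Berlin: Springer, 2008, pp. 205--218.
\bibitem{BSW} A. Blokhuis, \'A. Seress, and H. A. Wilbrink, ``On sets of points in $\PG(2,q)$ without tangents,'' \emph{Mitt. Math. Sem. Giessen}, vol. 201, pp. 39--44, 1991.
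\bibitem{BSzW} A. Blokhuis, T. Sz\H onyi, and Zs. Weiner, ``On sets without tangents in Galois planes of even order,'' \emph{Des. Codes Cryptogr.}, vol. 29, pp. 91--98, 2003.
\bibitem{FHT} J. C. Fisher, J. W. P. Hirschfeld, and J. A. Thas, ``Complete arcs in planes of square order,'' \emph{Ann. Discrete Math.}, vol. 30, pp. 243--250, 1986.
\bibitem{Fulton} W. Fulton, \emph{Algebraic Curves}. New York: Benjamin, 1969.
\bibitem{KV} N. Kashyap and A. Vardy, ``Stopping sets in codes from designs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2003, p. 122.
\bibitem{KMM} J. D. Key, T. P. McDonough, and V. C. Mavron, ``An upper bound for the minimum weight of the dual codes of desarguesian planes,'' \emph{European J. Combin.}, vol. 30, pp. 220--229, 2009.
\bibitem{Segre55} B. Segre, ``Ovals in a finite projective plane,'' \emph{Canad. J. Math.}, vol. 7, pp. 414--416, 1955.
\bibitem{Segre67} B. Segre, ``Introduction to Galois geometries,'' \emph{Atti Accad. Naz. Lincei Mem.}, vol. 8, pp. 133--236, 1967.
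\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, ``Weierstrass points and curves over finite fields,'' \emph{Proc. London Math. Soc.}, vol. 52, pp. 1--19, 1986.
\bibitem{VdV} G. Van de Voorde, ``On sets without tangents and exterior sets of a conic,'' \emph{Discrete Math.}, vol. 311, pp. 2253--2258, 2011.
\bibitem{Voloch} J. F. Voloch, ``Arcs in projective planes over prime fields,'' \emph{J. Geom.}, vol. 38, pp. 198--200, 1990.
\bibitem{Zheng} R. Zheng, ``Minimum distances of primitive narrow-sense BCH codes via good zero-sets,'' arXiv:2609.21994, 2026.
\end{thebibliography}
\end{document}
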